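\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\xb}{\boldsymbol{x}}
\newcommand{\fb}{\boldsymbol{f}}
\newcommand{\pib}{\boldsymbol{\pi}}
\newcommand{\nablab}{\boldsymbol{\nabla}}
\DeclareMathOperator{\diver}{div}

\title{Deformed commutators, variable masses and curved spaces:\\
The Coulomb bound states from a first nonvanishing moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quesne and Tkachuk related the Schr\"odinger equations for a deformed momentum, a
position-dependent mass and a conformally flat space, and solved a Coulomb problem with
finitely many bound states in all three settings. We give a short proof of these results.
The three kinetic energies are members of one family of orderings. The Coulomb problem is
reduced to a two-term identity for elementary functions. Summing it gives the wave
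functions. Integrating it against an arbitrary bound state shows that the energy is fixed
by the index of the first nonvanishing moment, so that no state is missed. Neither a
hierarchy of Hamiltonians nor the theory of the hypergeometric equation is needed.
\end{abstract}

\section{Introduction}

An electron in a semiconductor of varying composition is commonly described by a mass that
depends on position~\cite{bastard}. The kinetic energy then admits many Hermitian
orderings, of which the family of von Roos~\cite{vonroos} is the most widely used.

Quesne and Tkachuk~\cite{qt} showed that this description is equivalent, up to an explicit
change of potential, to two others: one with deformed commutation relations and one in a
curved space. For the potential $-Z/\rho$ and the deforming function $1+\alpha\rho$, they
obtained the energies and wave functions and found the number of bound states to be finite.
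Their solution factorizes the radial Hamiltonian, builds a shape-invariant hierarchy, and
generates the excited states and their norms recursively. It was extended to other
potentials in~\cite{bbqt}.

The shortest alternative known to us is a point canonical
transformation~\cite{cq08,cq09}. It relates the radial equation to a problem already solved
in terms of Jacobi polynomials, such as a deformed oscillator or the Eckart
potential~\cite{eckart}. To make this route self-contained, one solves the hypergeometric
equation, continues the regular solution to infinity by a connection formula, and examines
separately the energies at and above the continuum threshold.

The purpose of this paper is to replace these constructions by the single identity
(\ref{eq:key}) below, which follows from a logarithmic derivative. It yields the bound
states and, with the Weierstrass approximation theorem, proves that there are no others. The
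second point is treated for all real energies at once.

The ingredients have earlier sources. The change of variable and function is that
of~\cite{cq09}. Solving an operator by making it triangular on polynomials is a familiar
idea~\cite{turbiner}, and the use of the Weierstrass theorem is borrowed from the classical
completeness proof for orthogonal polynomials~\cite{szego}. Recursions for the moments of a
wave function multiplied by its asymptotic form go back to Handy and Bessis~\cite{hb}. Handy,
Vrinceanu and Gupta~\cite{hvg} pointed out that the lowest such moments vanish for certain
states of sextic oscillators. The Laplace--Beltrami operator is treated as an ordering
in~\cite{ryan,crs}. Our contribution is to combine these ideas into a direct proof of the
results of~\cite{qt}.

Section~2 relates the three equations, section~3 solves the Coulomb problem, and section~4
concludes. The normalization constant and the undeformed limit are evaluated in the
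appendix. We use the dimensionless variables of~\cite{qt}, in which $\hbar=m_0=1$.

\section{Three kinetic energies as orderings of one another}

Let $f(\xb)$ be a positive $C^2$ function on an open subset of $\mathbb{R}^3$ and let
$\fb=\nablab f$. We shall recognize each of the three kinetic energies as one of the
operators
\begin{equation}
 T_{\delta,\lambda}=-\tfrac14\left(f^{\delta}\nablab f^{\kappa}\nablab f^{\lambda}
 +f^{\lambda}\nablab f^{\kappa}\nablab f^{\delta}\right)
 \qquad \delta+\kappa+\lambda=2 .
\end{equation}

\subsection{Deformed commutation relations}

The deformed momenta are $\pi_i=\sqrt f\,p_i\sqrt f$, where $p_i=-{\rm i}\nabla_i$. They are
conjugate, through $\sqrt f$, to the vector fields $fp_i$, and so obey the same relations
\begin{equation}
 [x_i,\pi_j]={\rm i}f\delta_{i,j}\qquad [\pi_i,\pi_j]=-{\rm i}(f_i\pi_j-f_j\pi_i).
\end{equation}
Their kinetic energy is $\frac12\pib^2=T_{1/2,1/2}$, and the Schr\"odinger equation is
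\begin{equation}
 \left(-\tfrac12\sqrt f\,\nablab f\nablab\sqrt f+U_1\right)\psi=e\psi. \label{eq:SE}
\end{equation}

\subsection{Position-dependent mass}

For the mass $M=1/f^2$, the von Roos Hamiltonian is by definition $T_{\delta,\lambda}+U_2$.
The product rule gives
\begin{equation}
 f^{\delta}\nablab f^{\kappa}\nablab f^{\lambda}
 =f^2\nablab^2+(2-\delta+\lambda)f\fb\cdot\nablab
 +\lambda\left[f\diver\fb+(1-\delta)\fb^2\right].
\end{equation}
After symmetrization in $\delta$ and $\lambda$, only the last term depends on the ordering.
Subtracting its value at $\delta=\lambda=\frac12$, we find
\begin{equation}
 T_{\delta,\lambda}=\tfrac12\pib^2+\tfrac14(1-\delta-\lambda)f\diver\fb
 +\tfrac12\left(\tfrac12-\delta\right)\left(\tfrac12-\lambda\right)\fb^2. \label{eq:order}
\end{equation}

\subsection{Curved space}

The metric $g_{ij}=g\,\delta_{i,j}$ with $g=1/f^2$ has volume element $f^{-3}d^3x$ and
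Laplacian $\Delta=f^3\nablab f^{-1}\nablab$. Hence $\psi\mapsto\tilde\psi=f^{3/2}\psi$ is a
unitary map from flat to curved wave functions, and
\begin{equation}
 f^{-3/2}\left(-\tfrac12\Delta\right)f^{3/2}
 =-\tfrac12f^{3/2}\nablab f^{-1}\nablab f^{3/2}=T_{3/2,3/2}. \label{eq:curved}
\end{equation}
The curved Hamiltonian $-\frac12\Delta+U_3$ is therefore a special case of the previous one.

\medskip
This proves the equivalence. When $f^2=1/M=1/g$, the three Schr\"odinger equations all
become (\ref{eq:SE}), provided that
\begin{align}
 U_1&=U_2+\tfrac14(1-\delta-\lambda)f\diver\fb
 +\tfrac12\left(\tfrac12-\delta\right)\left(\tfrac12-\lambda\right)\fb^2\nonumber\\
 &=U_3-\tfrac12f\diver\fb+\tfrac12\fb^2. \label{eq:equiv}
\end{align}

\section{The Coulomb problem solved by moments}

From now on $\rho=|\xb|$ and
\begin{equation}
 f=1+\alpha\rho\qquad U=-\frac Z\rho
\end{equation}
with $\alpha>0$ and $Z$ real. A bound state is a nonzero square-integrable solution on
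$\rho>0$, of real energy, that meets the usual condition $\rho\psi\to0$ at the origin. By
rotational invariance it is enough to find those of the form $\psi=\rho^{-1}R(\rho)Y_{lm}$,
where $Y_{lm}$ is a spherical harmonic, $R$ is real, $R(0)=0$ and
$\int_0^\infty R^2d\rho<\infty$.

\subsection{Deformed commutation relations}

Take $U_1=U$, fix $l$, and put
\begin{equation}
 \beta_s=\frac{Z-\frac\alpha2\left[s^2+l(l+1)+1\right]}{s}\qquad s=l+1,\,l+2,\ldots.
 \label{eq:beta}
\end{equation}
We shall establish the following result.

\medskip
{\it Up to a constant factor, there is one radial bound state for each integer $n\ge l+1$
such that $\beta_n>0$, that is,
\begin{equation}
 n^2+l(l+1)<\frac{2Z}\alpha-1 \label{eq:range}
\end{equation}
and there are no others. The total number of bound states is thus finite. The energies are
\begin{align}
 e_{nl}&=\tfrac12\alpha^2[l(l+1)+1]-\tfrac12\beta_n^2\nonumber\\
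 &=-\frac{\left\{Z-\frac\alpha2[l(l+1)+1]\right\}^2}{2n^2}-\frac{\alpha^2n^2}8
 +\frac\alpha2\left\{Z+\frac\alpha2[l(l+1)+1]\right\} \label{eq:energy}
\end{align}
and the radial functions are
\begin{gather}
 R_{nl}=N_{nl}\,f^{-\beta_n/\alpha-1/2}\sum_{s=l+1}^nc_s\left(\frac\rho f\right)^s
 \label{eq:R}\\
 c_{l+1}=1\qquad c_{s+1}=-\frac{(n-s)[2\beta_n+\alpha(n+s)]}{(s-l)(s+l+1)}\,c_s.
 \label{eq:c}
\end{gather}}

\paragraph{The two-term identity.}
Set
\begin{equation}
 w=\sqrt f\,R\qquad x=\frac{\ln f}\alpha\qquad D=\frac d{dx}=f\frac d{d\rho}
 \qquad t=\frac\rho f .
\end{equation}
Then $0<x<\infty$, $0<t<1/\alpha$ and $\int R^2d\rho=\int w^2dx$. We shall use
\begin{equation}
 \frac1\rho=\frac1t-\alpha\qquad \frac{dt}t=\frac{dx}\rho\qquad
 D\frac1\rho=-\frac1{\rho t}. \label{eq:rules}
\end{equation}
In spherical coordinates, equation (\ref{eq:SE}) reads $D^2w=qw$, where
\begin{align}
 q&=\frac{l(l+1)}{t^2}+\frac\alpha t-\frac{2Z}\rho-2e\nonumber\\
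 &=\beta^2+\frac1\rho\left\{\frac{l(l+1)}t+\alpha[l(l+1)+1]-2Z\right\} \label{eq:q}
\end{align}
and $\beta^2=\alpha^2[l(l+1)+1]-2e$. We choose the root with ${\rm Re}\,\beta\ge0$; at this
stage it may be zero or imaginary.

Consider the functions $\chi_s=t^sf^{-\beta/\alpha}=t^s{\rm e}^{-\beta x}$. By
(\ref{eq:rules}),
\begin{equation}
 D\chi_s=\left(\frac s\rho-\beta\right)\chi_s\qquad
 D^2\chi_s=\left\{\beta^2+\frac1\rho\left[\frac{s(s-1)}t-\alpha s^2-2\beta s\right]
 \right\}\chi_s. \label{eq:Dchi}
\end{equation}
Subtracting $q\chi_s$ gives
\begin{equation}
 \rho\,(D^2-q)\chi_s=(s-l-1)(s+l)\,\chi_{s-1}+2s(\beta_s-\beta)\,\chi_s. \label{eq:key}
\end{equation}
The first coefficient vanishes at $s=l+1$, and the second when $\beta=\beta_s$.

\paragraph{Existence.}
Let $\beta=\beta_n$. Since $2s\beta_s+\alpha s^2$ does not depend on $s$, the second
coefficient in (\ref{eq:key}) equals $(n-s)[2\beta_n+\alpha(n+s)]$. With the numbers
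(\ref{eq:c}), all terms therefore cancel in $\rho(D^2-q)w_n$, where
\begin{equation}
 w_n=\sum_{s=l+1}^nc_s\chi_s .
\end{equation}
This nonzero solution vanishes at the origin and is $O({\rm e}^{-\beta_nx})$ at infinity.
For $\beta_n>0$ it is the bound state (\ref{eq:R}), with energy (\ref{eq:energy}).

\paragraph{Absence of other states.}
Let now $w$ be any bound state, and let $W_s=wD\chi_s-\chi_sDw$ for $s\ge l+1$. This
Wronskian contributes nothing at either end of the half-line:
\begin{itemize}
\item For $x\ge1$, $q$ is bounded, so both $w$ and $D^2w$ are square integrable there. Hence
$w$ and $Dw$ tend to zero at infinity, while $\chi_s$ and $D\chi_s$ stay bounded.
\item At the origin, $\chi_s=O(x)$, $D\chi_s=O(1)$ and $w\to0$. By the mean value theorem,
$xDw\to0$ along some sequence $x\to0$. So $W_s\to0$ along that sequence.
\end{itemize}
Integrating $DW_s=w(D^2-q)\chi_s$ over $x$ and inserting (\ref{eq:key}), we obtain
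\begin{equation}
 (s-l-1)(s+l)\,\mu_{s-1}+2s(\beta_s-\beta)\,\mu_s=0\qquad
 \mu_s=\int_0^{1/\alpha}w\chi_s\,\frac{dt}t \label{eq:mu}
\end{equation}
where the first term is absent for $s=l+1$.

The numbers $\mu_{l+1},\mu_{l+2},\ldots$ are the power moments of
$t^l{\rm e}^{-\beta x}w$, a nonzero continuous function of $t$ on $[0,1/\alpha]$. By the
Weierstrass theorem, they cannot all vanish. Let $\mu_n$ be the first that does not. Then
(\ref{eq:mu}) at $s=n$ is the quantization condition
\begin{equation}
 \beta=\beta_n .
\end{equation}
The Wronskian $\sum_sc_sW_s$ of the solutions $w$ and $w_n$ is constant and tends to zero
at infinity. After a rescaling, we thus have $w=w_n$.

It remains to see that $\beta_n>0$. By (\ref{eq:Dchi}),
$(D+\beta_n)w=\rho^{-1}\sum_ssc_s\chi_s$. Multiply by $w$ and integrate over $x$. Since
$\int wDw\,dx=0$ and $\mu_s=0$ for $s<n$,
\begin{equation}
 \beta_n\int_0^\infty w^2dx=\sum_{s=l+1}^nsc_s\mu_s=n\sum_{s=l+1}^nc_s\mu_s
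 =n\int_0^{1/\alpha}w^2\,\frac{dt}t>0. \label{eq:HF}
\end{equation}
Finally, if some $\beta_n$ is positive, then (\ref{eq:beta}) decreases strictly with $s$.
Different allowed values of $n$ therefore give different energies, and the label $n$ of a
state is unambiguous. This completes the proof.

\subsection{Position-dependent mass}

Take $M=(1+\alpha\rho)^{-2}$ and $U_2=U$. As $\fb^2=\alpha^2$ and
$f\diver\fb=2\alpha/\rho+2\alpha^2$, equation (\ref{eq:equiv}) gives $U_1=-Z^*/\rho+C$, with
\begin{equation}
 Z^*=Z-\frac\alpha2(1-\delta-\lambda)\qquad
 C=\frac{\alpha^2}2\left[1-\delta-\lambda
 +\left(\tfrac12-\delta\right)\left(\tfrac12-\lambda\right)\right].
\end{equation}
The radial functions are (\ref{eq:R}) with $Z^*$ in place of $Z$. The energies are
\begin{align}
 e_{nl}={}&-\frac{\left\{Z-\frac\alpha2[l(l+1)+2-\delta-\lambda]\right\}^2}{2n^2}
 -\frac{\alpha^2n^2}8\nonumber\\
 &+\frac\alpha2\left\{Z+\frac\alpha2[l(l+1)+\delta+\lambda]\right\}+C
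\end{align}
for the finitely many pairs with $n\ge l+1$ and
$n^2+l(l+1)<2Z/\alpha-(2-\delta-\lambda)$.

\subsection{Curved space}

Take $g=(1+\alpha\rho)^{-2}$ and $U_3=U$. By (\ref{eq:curved}), we need only put
$\delta=\lambda=\frac32$ in section~3.2. Then $Z^*=Z+\alpha$ and $C=-\alpha^2/2$, so that
\begin{equation}
 e_{nl}=-\frac{\left\{Z-\frac\alpha2[l(l+1)-1]\right\}^2}{2n^2}-\frac{\alpha^2n^2}8
 +\frac\alpha2\left\{Z+\frac\alpha2[l(l+1)+1]\right\}
\end{equation}
for $n\ge l+1$ and $n^2+l(l+1)<2Z/\alpha+1$. The wave functions are
$\tilde\psi=f^{3/2}\rho^{-1}R_{nl}Y_{lm}$, again with $Z^*$ in place of $Z$.

\section{Conclusion}

We have recovered the equivalence found in~\cite{qt}, for every deforming function and every
von Roos ordering, together with the three finite Coulomb spectra and their wave functions.
One product-rule computation accounts for the equivalence, and one two-term identity for the
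spectra.

The simplification comes from testing the unknown state against the same functions $\chi_s$
that build the known ones. No solution has to be followed from the origin to infinity. The
principal quantum number appears as the index of the first nonzero moment.

The argument also proves that the list of bound states is exhaustive, on which their
finiteness depends and which the recursive construction of~\cite{qt} leaves implicit. The
additional condition $fR^2\to0$ at infinity, introduced in~\cite{bbqt} to ensure
Hermiticity, need not be imposed here: it was derived above in the form $w\to0$.

\section*{Appendix. Normalization and the undeformed limit}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

The proof above used no special function. To evaluate $N_{nl}$, we take one integral from
the tables. For $a,b>-1$, the Jacobi polynomials satisfy
\cite[equations (4.21.2) and (4.3.3)]{szego}
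\begin{gather}
 P_k^{(a,b)}(1-2y)=\binom{k+a}k\,{}_2F_1(-k,k+a+b+1;a+1;y)\\
 \int_0^1y^a(1-y)^b\left[P_k^{(a,b)}(1-2y)\right]^2dy
 =\frac{\Gamma(k+a+1)\,\Gamma(k+b+1)}{k!\,(2k+a+b+1)\,\Gamma(k+a+b+1)}. \label{eq:jacobi}
\end{gather}
Put $k=n-l-1$, $a=2l+1$ and $b=2\beta_n/\alpha$. Comparing ratios of successive
coefficients with (\ref{eq:c}), and using $1/f=1-\alpha t$, we see that
\begin{equation}
 w_n=\binom{n+l}k^{-1}t^{l+1}(1-\alpha t)^{b/2}P_k^{(a,b)}(1-2\alpha t).
\end{equation}
The last integral in (\ref{eq:HF}) is thus given by (\ref{eq:jacobi}). It follows that
$\int_0^\infty R_{nl}^2\,d\rho=1$ for
\begin{equation}
 N_{nl}^2=\frac{2\beta_n(\beta_n+\alpha n)\,(n+l)!}{n\,(n-l-1)!\,[(2l+1)!]^2}
 \prod_{j=n-l}^{n+l}(2\beta_n+\alpha j). \label{eq:N}
\end{equation}

Since $P_k^{(a,b)}(-1)\neq0$, the function $R_{nl}$ is
$\rho^{l+1}f^{-(\beta_n/\alpha+n+1/2)}$ times a polynomial of degree exactly $k$ in $\rho$.
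This is the form given in~\cite{qt}, where $\beta_n$ is denoted by $g_k$. By the uniqueness
proved in section~3.1, the normalized functions defined recursively there agree with
(\ref{eq:R}) up to sign.

Lastly, fix $n$, $l$ and $Z>0$, and let $\alpha\to0$. Condition (\ref{eq:range}) eventually
holds, and $\beta_n\to Z/n$, $t\to\rho$, $f^{-\beta_n/\alpha}\to{\rm e}^{-Z\rho/n}$. By
(\ref{eq:c}), the finite sum in (\ref{eq:R}) tends term by term to
\begin{equation}
 \rho^{l+1}\,{}_1F_1\!\left(-k;2l+2;\frac{2Z\rho}n\right)
 =\binom{n+l}k^{-1}\rho^{l+1}L_k^{(2l+1)}\!\left(\frac{2Z\rho}n\right)
\end{equation}
where $L_k^{(2l+1)}$ is a Laguerre polynomial. With (\ref{eq:energy}) and (\ref{eq:N}), we
get $e_{nl}\to-Z^2/(2n^2)$ and
\begin{equation}
 R_{nl}\to\left[\left(\frac{2Z}n\right)^{2l+3}\frac{(n-l-1)!}{2n\,(n+l)!}\right]^{1/2}
 \rho^{l+1}{\rm e}^{-Z\rho/n}L_k^{(2l+1)}\!\left(\frac{2Z\rho}n\right)
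\end{equation}
which are the hydrogenic energies and radial functions.

\end{document}
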